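# The farthest barycentre is an atom: a short proof of the Curto–Fialkow truncated $K$-moment theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Curto–Fialkow theorem on minimal representing measures supported in a semialgebraic set, including uniqueness and the count of atoms on each constraint. We find one atom by maximizing the length of a barycentre, subtract it, and induct. The proof uses only dimension counting, the Cauchy–Schwarz inequality and the compactness of a sphere.

## 1. The theorem

Let $P_m$ be the space of real polynomials of degree at most $m$ in $t=(t_1,\dots,t_N)$. We identify a real sequence $\beta=(\beta_\alpha)_{|\alpha|\le 2m}$ with the linear functional $L$ on $P_{2m}$ given by $L(t^\alpha)=\beta_\alpha$.

The *moment matrix* $M(m)$ is the matrix, in the monomial basis, of the bilinear form $L(fg)$ on $P_m$. Its *variety* $\mathcal V(M(m))$ is the set of common real zeros of the polynomials in its kernel. A *representing measure* for $\beta$, or for $M(m)$, is a positive Borel measure $\mu$ on $\mathbb R^N$ with $L(f)=\int f\,d\mu$ for all $f\in P_{2m}$. A *flat extension* of a moment matrix is a larger moment matrix that extends it and has the same rank.

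If $\deg q$ is $2k$ or $2k-1$ and $L$ is defined on $P_{2n+2k}$, the *localizing matrix* $M_q(n+k)$ is the matrix of the form $L(qfg)$ on $P_n$.

**Theorem** (Curto–Fialkow [3]). *Let $\beta$ be a real sequence of degree $2n$ and let $r=\operatorname{rank}M(n)$.*

**(A)** *Suppose that $M(n)\ge0$ and that $M(n+1)$ is a flat extension of $M(n)$.*

1. *$M(n+1)$ has a unique representing measure $\mu$. It has exactly $r$ atoms, $\mu=\sum_{j=1}^r\rho_j\delta_{v_j}$, and its support is $\mathcal V(M(n+1))$. If $t^{\alpha_1},\dots,t^{\alpha_r}$ index independent columns of $M(n)$, then $W=(v_j^{\alpha_l})_{l,j}$ is invertible and $(\rho_j)_j=W^{-1}(\beta_{\alpha_l})_l$.*
2. *For each $m>n+1$, the matrix $M(n+1)$ has a unique flat extension $M(m)$, namely the moment matrix of $\mu$.*
3. *For any polynomial $q$, form $M_q(n+k)$ from these extensions. Then $M_q(n+k)\ge0$ if and only if $q\ge0$ on $\operatorname{supp}\mu$. Exactly $r-\operatorname{rank}M_q(n+k)$ atoms of $\mu$ lie in $\{q=0\}$.*

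**(B)** *Let $K=\{q_1\ge0,\dots,q_d\ge0\}$ and $k_i=\lceil(\deg q_i)/2\rceil$. Then $\beta$ has an $r$-atomic representing measure supported in $K$ if and only if $M(n)\ge0$ and $M(n)$ has a flat extension $M(n+1)$ with $M_{q_i}(n+k_i)\ge0$ for all $i$.*

This contains the main theorem of [3], Theorem 1.1, and its companion, Theorem 1.2. Part (A2), which is needed to define the localizing matrices in (B), will also be proved.

## 2. Earlier proofs and what is new

The proof in [3] builds on the complex flat extension theory of [1] and on the planar case [2]. It transfers results between real and complex variables, treats odd $N$ separately, and proves a flat extension theorem for localizing matrices.

Laurent [4] observed that the assertions about $K$ follow quickly from interpolation at the atoms. The remaining difficulty is to produce the atoms. I know of two routes.

**The algebraic route.** One first extends $L$ to all polynomials without raising the rank. This is done by recursion in [1, 5], by Gröbner bases in Schweighofer [6], and by commuting operators in Laurent–Mourrain [7] and Mourrain–Schmüdgen [8]. The recent sparse version of Baumbach–Bender [9] adapts [7]. One then decomposes the finite-dimensional quotient algebra. This uses the Nullstellensatz [4], or the Chinese remainder theorem and the fundamental theorem of algebra [6], or the spectral theorem [10, Lecture 9].

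**The truncated GNS route.** This is the most direct earlier proof I know; see López Quijorna [11]. Its steps are to:

- construct $N$ symmetric multiplication operators $X_i$ on a quotient of $P_n$;
- prove that flatness makes them commute;
- prove by induction on degree that $p(X)[1]=[p]$, so that the operators reproduce $L$;
- apply the spectral theorem for commuting families and read off the measure.

**What is new.** The theorem is not new. The contribution is the construction of the atoms in Steps 1 and 2 below, which I have not found in the literature. It replaces either route by one extremal choice and one subtraction. There are no ideals, multiplication operators or functional calculus, and no spectral theorem is used, even for a single matrix. The higher flat extensions come out as a consequence.

Three ideas are borrowed. The extremal choice is suggested by the fact that extreme points of the joint numerical range of commuting normal operators are joint eigenvalues (Juneja [12]), although that result is not used. Subtracting a point mass to lower the rank is a familiar device; see Curto–Yoo [13]. The use of interpolation in Steps 3 and 4 follows Laurent [4].

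## 3. The proof

We use Cauchy–Schwarz in the following form: if $B$ is a positive semidefinite symmetric bilinear form, then $\{p:B(p,p)=0\}$ is its kernel.

Let $L$ be a linear functional on $P_{2n+2}$. Call $f\in P_{n+1}$ *null* if $L(fg)=0$ for all $g\in P_{n+1}$, and let $\mathcal N$ be the space of null polynomials. Under the hypotheses of (A), there is an $r$-dimensional subspace $H$ with

$$
H\subseteq P_n,\qquad L(p^2)>0\ \text{ for } 0\ne p\in H,\qquad P_{n+1}=H\oplus\mathcal N. \tag{F}
$$

Indeed, take for $H$ a complement in $P_n$ of the kernel of $M(n)$. The form is positive definite on $H$, so $H\cap\mathcal N=0$. By flatness, $\mathcal N$ has codimension $r$ in $P_{n+1}$.

### Step 1. Find one atom

For $L(p^2)=1$, call
$$L(tp^2)=\big(L(t_1p^2),\dots,L(t_Np^2)\big)\in\mathbb R^N$$
the *barycentre* of $p$. If $L$ came from an atomic measure, this would be a weighted average of the atoms. We therefore look at the barycentre farthest from the origin.

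**Lemma.** *If (F) holds and $H\ne0$, there are $e\in H$ and $v\in\mathbb R^N$ such that $L(e^2)=1$ and $(t_i-v_i)e$ is null for every $i$.*

*Proof.* On the compact sphere $\{p\in H:L(p^2)=1\}$, choose $e$ whose barycentre $v$ has the greatest Euclidean length. Put
$$s_i=t_i-v_i,\qquad a(t)=v\cdot(v-t).$$
If $p$ lies on the sphere and has barycentre $b$, then $|b|\le|v|$, so

$$
\sum_i L(s_ip^2)^2=|b-v|^2\le 2\,v\cdot(v-b)=2L(ap^2). \tag{1}
$$

Thus the form $L(app')$ is positive semidefinite on $H$. Its kernel $E=\{p\in H:L(ap^2)=0\}$ contains $e$. So $L(ae\,p)=0$ for all $p\in H$, and by (F) the polynomial $ae$ is null. Moreover, (1) gives $L(s_ip^2)=0$ on $E$, and by polarization

$$
L(s_i\,pp')=0\qquad(p,p'\in E). \tag{2}
$$

Fix $i$, and use (F) to choose $h\in H$ with $s_ie-h$ null. Since $ah$ and $s_ih$ lie in $P_{n+1}$,
$$L(ah\cdot h)=L(ah\cdot s_ie)=L(ae\cdot s_ih)=0 .$$
Hence $h\in E$, and (2) gives $L(h^2)=L(s_i\,eh)=0$. So $h=0$, and $s_ie$ is null. ∎

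### Step 2. Subtract it

**Proposition.** *If (F) holds and $\dim H=r$, there are points $v_1,\dots,v_r\in\mathbb R^N$ and weights $\rho_j>0$ such that*

$$
L(f)=\sum_{j=1}^r\rho_jf(v_j)\qquad(f\in P_{2n+2}). \tag{3}
$$

*Proof.* If $r=0$, then $L(fg)=0$ for all $f,g\in P_{n+1}$, so $L=0$.

Otherwise take $e$ and $v$ from the Lemma. Every $f\in P_{n+1}$ can be written as $f(v)+\sum_i s_ig_i$ with $g_i\in P_n$. Since each $s_ie$ is null,
$$L(fe)=f(v)L(e).$$
Taking $f=e$ shows that $\rho:=L(e)^2>0$. The functional $L'(f)=L(f)-\rho f(v)$ on $P_{2n+2}$ satisfies
$$L'(fg)=L(fg)-L(fe)L(ge)\qquad(f,g\in P_{n+1}).$$
So $e$ and all of $\mathcal N$ are null for $L'$, while $L'(p^2)=L(p^2)$ on $H'=\{p\in H:L(pe)=0\}$. Thus $L'$ satisfies (F) with the $(r-1)$-dimensional space $H'$, and induction finishes the proof. ∎

### Step 3. Uniqueness

*Proof of (A1).* By (3), the measure $\mu=\sum_j\rho_j\delta_{v_j}$ represents $M(n+1)$, and a polynomial in $P_{n+1}$ is null exactly when it vanishes at every $v_j$. The evaluation map $H\to\mathbb R^r$, $p\mapsto(p(v_j))_j$, is therefore injective, and hence bijective. So the $v_j$ are distinct, and there are $\ell_1,\dots,\ell_r\in P_n$ with $\ell_j(v_l)=\delta_{jl}$.

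Write $v_{j,i}$ for the $i$th coordinate of $v_j$. The polynomials

$$
1-\sum_j\ell_j\qquad\text{and}\qquad(t_i-v_{j,i})\,\ell_j\quad(1\le i\le N,\ 1\le j\le r) \tag{4}
$$

vanish at all the atoms, so they are null. They have no other common zero: at a common zero $x$, some $\ell_j(x)$ is nonzero, which forces $x=v_j$. Hence $\mathcal V(M(n+1))=\{v_1,\dots,v_r\}$.

If $\nu$ is any representing measure for $M(n+1)$, then $\int f^2d\nu=L(f^2)=0$ for each $f$ in (4). So $\nu$ is concentrated on $\{v_1,\dots,v_r\}$, and $\nu(\{v_j\})=L(\ell_j)=\rho_j$. Thus $\nu=\mu$.

A linear combination of the $t^{\alpha_l}$ that vanishes at all the atoms is null, so it gives a relation among the corresponding columns of $M(n)$ and must be trivial. Hence $W$ is invertible, and (3) gives $W(\rho_j)_j=(\beta_{\alpha_l})_l$. ∎

*Proof of (A2).* The moment matrix of $\mu$ of order $m$ contains $M(n+1)$ and is a sum of $r$ matrices of rank one. It is therefore a flat extension.

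Conversely, let $M(m)$ be any flat extension. Its kernel has codimension $r$ and meets $H$ trivially, so (F) holds with the same $H$ and with $m-1$ in place of $n$. By the Proposition, $M(m)$ has a representing measure. That measure also represents $M(n+1)$, so it is $\mu$. ∎

### Step 4. The constraints

*Proof of (A3).* Let $V$ be the matrix of the evaluation map $P_n\to\mathbb R^r$, which is surjective by Step 3. By (A2),
$$M_q(n+k)=V^{\mathsf T}DV,\qquad D=\operatorname{diag}\big(\rho_1q(v_1),\dots,\rho_rq(v_r)\big).$$
So $M_q(n+k)$ has the same rank as $D$, and it is positive semidefinite exactly when $D$ is. Since every $\rho_j$ is positive, both assertions follow. (As $V$ is real, this also covers complex coefficients in $q$, which are allowed in [3, Theorem 5.2].) ∎

*Proof of (B).* If the conditions hold, then $\mu$ is $r$-atomic by (A1) and is supported in $K$ by (A3).

Conversely, let $\nu$ be an $r$-atomic representing measure for $\beta$ supported in $K$. Its moment matrix $M(n+1)$ is positive semidefinite, contains $M(n)$, and has rank at most $r$. So $M(n)\ge0$ and the extension is flat. For this extension, (A1) gives $\mu=\nu$, and (A3) gives $M_{q_i}(n+k_i)\ge0$ for all $i$. ∎

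This completes the proof of the Theorem.

## 4. Remarks

These remarks are not needed for the proof.

**The joint spectral theorem is a consequence.** Let $A_1,\dots,A_N$ be commuting real symmetric matrices, let $u\ne0$ be a vector, and put $L(f)=\langle f(A)u,u\rangle$. Then $M(m)\ge0$, and its rank is $\dim\{f(A)u:f\in P_m\}$, which is eventually constant. So the Lemma applies for large $n$, and $e(A)u$ is a common unit eigenvector. Passing to its orthogonal complement and repeating diagonalizes the family. Thus the Lemma also proves the theorem that the operator route has to quote.

**The Lemma needs less than commutativity.** Assume only that $M(n+1)\ge0$ and $M(n)\ne0$. Let $H$ be a complement in $P_n$ of the kernel of $M(n)$, and choose $e$ as in Step 1. The conclusion of the Lemma holds as soon as the $N$ polynomials $t_ie$ lie in $H+\mathcal N$. Indeed, $ae$ then lies in $H+\mathcal N$ and is orthogonal to $H$, so it is null, and the rest of the proof is unchanged.

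For example, take $n=1$ and $N=3$. Let $L$ be integration against area measure on the unit disc in the plane $t_3=0$, plus a unit mass at $(0,0,2)$. The condition holds with $e=t_3/2$, and the argument finds the atom. Yet the compressions $X_i$ of multiplication by $t_i$ to $P_1$ do not commute: $X_1X_2t_1=0$, while $X_2X_1t_1=t_2/4$.
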